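\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3.5cm,right=2.3cm,left=2.3cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\Nor}{{\sf Nor}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\as}{\xrightarrow[n]{(a.s.)}}
\newcommand{\dd}{\xrightarrow[n]{(d)}}
\newcommand{\proba}{\xrightarrow[n]{(proba.)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Measure-valued P\'olya urn processes without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a measure-valued P\'olya urn process, the contents of the urn form a finite measure $\MM_n$ on a
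Polish space. A colour $c$ is drawn from the normalised measure, and a probability measure $\RR_c$ is added.
Mailler and Marckert proved that $\MM_n$ converges in probability, after rescaling, when the Markov chain
of kernel $\RR$ is ergodic after rescaling. Their proof studies branching Markov chains on random trees.

We give a short proof of this theorem, under the same hypotheses. It uses no tree: the randomness of all
the draws made after time $k$ is controlled by one martingale, whose variance is at most $1/k$ whatever
the kernel. The same martingale gives the two other main theorems of Mailler and Marckert. It also gives
almost sure convergence for every irreducible, aperiodic, positive recurrent kernel on a countable set,
as conjectured by Bandyopadhyay, Janson and Thacker.
\end{abstract}

\section{Introduction}

\subsection{The $d$--colour P\'olya urn process}

Take an urn with balls of colours $1,\dots,d$ and a matrix $R$ with non-negative entries. At each step
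one draws a ball at random and, if it has colour $i$, returns it with a quantity $R_{i,j}$ of each
colour $j$. Suppose that $R$ is irreducible and that its rows sum to $1$. Then the proportions of the
colours converge almost surely to the stationary distribution of $R$; see Janson~\cite{J04}.
The classical proofs rely on the eigenvalues of $R$. With infinitely many colours, there may be no
spectral gap and no stationary distribution.

\subsection{The main ideas and results in this paper}

Bandyopadhyay \& Thacker~\cite{BT17,BT22} and Mailler \& Marckert~\cite{MM} overcame this difficulty by
representing the urn as a branching Markov chain on the random recursive tree. The main theorem
of~\cite{MM}, which is Theorem~\ref{th:main} below, turns a limit theorem for the replacement kernel into
a limit theorem for the urn. Our purpose is to prove it more simply.

The idea is to predict the urn at time $n$ from the urn at a fixed time $k$. The prediction is the law of
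a Markov chain, started from the composition at time $k$ and run for about $\log n$ steps. Ergodicity
makes this law converge, whatever the composition at time $k$ was. The prediction error is small because
the $j$th draw only moves a proportion of about $1/j$ of the mass, and $\sum_{j>k}j^{-2}\leq 1/k$.
We let $n\to\infty$, and then $k\to\infty$.

Theorems~\ref{th:as} and~\ref{th:without} are further applications of this idea. They play no role in
the proof of Theorem~\ref{th:main}.

\subsection{Definition of the measure-valued P\'olya urn process}\label{sub:def}

Let $\PP$ be a Polish space, and let $(\RR_x,x\in\PP)$ be a family of Borel measures on $\PP$ depending
measurably on $x$. As in~\cite{MM}, the urn is always balanced:

\medskip\noindent{\bf Hyp 1:} Each $\RR_x$ is a probability measure.\medskip

Fix a measure $\MM_0$ of total mass $m\in(0,\infty)$, and write $\Nor(\mu)=\mu/\mu(\PP)$. The
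\emph{measure-valued P\'olya process} (MVPP) is defined, for $n\geq1$, by
\[
\MM_n=\MM_{n-1}+\RR_{C_n},
\]
where the colour $C_n$ has law $\Nor(\MM_{n-1})$ conditionally on $\FF_{n-1}=\sigma(C_1,\dots,C_{n-1})$.

\medskip\noindent{\bf The companion Markov chain --} This is the chain $(W_n)_{n\geq0}$ on $\PP$ that
jumps from $x$ to a point of law $\RR_x$.

\begin{df}
The companion chain is \emph{$(a(n),b(n))$-ergodic with limit $\gamma$} if, for every law of $W_0$, the
variable $(W_n-b(n))/a(n)$ converges in distribution to the same law $\gamma$.
\end{df}

We write $\Theta_{a,b}(\mu)$ for the image of the measure $\mu$ under $w\mapsto(w-b)/a$.

\begin{rem}[Conventions]\label{rem:conv}
The rescaling requires some operations on $\PP$. We use the same two properties as the proof
in~\cite{MM}: the operations are continuous, and
\begin{equation}\label{eq:affine}
\frac{w-b}{a}=\frac{w-b'}{a'}\,\frac{a'}{a}+\frac{b'-b}{a}.
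\end{equation}
They hold, for instance, in every separable Banach space. When $a\equiv1$ and $b\equiv0$, no structure is
needed: all these maps are read as the identity, and $\nu=\gamma$ below.

For non-integer $t$, we read $a(t)$ and $b(t)$ as $a(\floor t)$ and $b(\floor t)$. If $a$ and $b$ are
given on the reals and (b) below holds along the reals, the proof also works without this rounding.
\end{rem}

\begin{thm}[Mailler \& Marckert~\cite{MM}]\label{th:main}
Suppose that Hyp~1 holds and that
\begin{itemize}
\item[(a)] the companion chain is $(a(n),b(n))$-ergodic with limit $\gamma$;
\item[(b)] there are measurable functions $f$ and $g$ such that, for almost every $x\in\R$ and every
sequence $\varepsilon_n=o(\sqrt n)$,
\[
\frac{b(\floor{n+x\sqrt n+\varepsilon_n})-b(n)}{a(n)}\to f(x)
\quad\text{and}\quad
\frac{a(\floor{n+x\sqrt n+\varepsilon_n})}{a(n)}\to g(x).
\]
\end{itemize}
Let $\nu$ be the law of $\Gamma g(\Lambda)+f(\Lambda)$, where $\Gamma\sim\gamma$ and
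$\Lambda\sim\mathcal N(0,1)$ are independent. Then, for every $\MM_0$ of finite positive mass,
\[
\Theta_{a(\log n),\,b(\log n)}\big(n^{-1}\MM_n\big)\proba\nu
\]
in the weak topology.
\end{thm}

The proof in~\cite{MM} samples two nodes of the random recursive tree. It needs the joint limit law of
their depths and of the depth of their last common ancestor, which is obtained through binary search
trees. A further argument, on random forests, handles the case $m\neq1$. Bandyopadhyay \&
Thacker~\cite{BT22}, for particular rescalings, also work on the tree. So do Mailler \& Uribe
Bravo~\cite{MUB}, who carry out the two-sample argument on weighted recursive trees for a related model.
The proof below replaces the tree, the two samples and the forests by Lemma~\ref{lem:mart}.

Its ingredients have precedents. The description of the \emph{mean} of the urn by the companion chain at
a sum of Bernoulli variables is due to Bandyopadhyay \& Thacker~\cite{BT17,BT22}. The change of scale in
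Lemma~\ref{lem:mean} is carried out as in~\cite{MM}. The closest work is that of Janson, Mailler \&
Villemonais, whose decomposition~\cite[Lemma~3.1]{JMV} contains the martingale of Lemma~\ref{lem:mart}.
They estimate it by spectral theory, assuming a spectral gap, a Lyapunov function and an invariant
probability, and they do not rescale the colours. The stochastic approximation approach of Mailler \&
Villemonais~\cite{MV} also has Lyapunov assumptions and no rescaling. Conditioning on an early time is a
classical device for branching random walks; see Asmussen \& Kaplan~\cite{AK}. What we add is the
observation that, once the martingale is started at time $k$, the trivial bound on its increments is
enough for Theorem~\ref{th:main} in full.

\subsection{Almost sure convergent MVPPs}

Letting $k$ grow slowly with $n$ gives almost sure results.

\begin{thm}\label{th:as}
Let $\MM_0$ have finite positive mass.
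\begin{itemize}
\item[(i)] Suppose that $\PP=\R^d$ and that $\RR_x$ is the law of $x+\Delta$, where $\Delta$ has mean $v$
and finite covariance matrix $\Sigma^2$. Then, in the weak topology,
\[
\Theta_{\sqrt{\log n},\,v\log n}\big(n^{-1}\MM_n\big)\as\mathcal N(0,\Sigma^2+vv^T).
\]
\item[(ii)] Suppose that $\PP$ is countable and that the companion chain is irreducible, aperiodic and
positive recurrent, with stationary law $\gamma$. Then $n^{-1}\MM_n$ and
$n^{-1}\sum_{j=1}^n\delta_{C_j}$ both converge to $\gamma$ in $\ell^1(\PP)$, almost surely.
\end{itemize}
\end{thm}

Part (i) is known. It was proved in~\cite{MM} under exponential moments and by Janson~\cite{J21} under
second moments, in both cases with martingales of Fourier transforms. Bandyopadhyay, Janson \&
Thacker~\cite{BJT} proved (ii) for uniformly ergodic chains and conjectured the general case. We know of
no earlier proof of that conjecture.

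\subsection{Drawing without replacement}

Fix an integer $\kappa\geq2$ and give each ball the weight $1/\kappa$. Suppose that $\kappa\MM_0$ is a
non-empty finite sum of Dirac masses, and that each $\kappa\RR_x$ is a sum of $\kappa$ Dirac masses. In
the \emph{$\kappa$-discrete} MVPP of~\cite{MM}, the drawn ball is discarded:
\[
\MM_n=\MM_{n-1}-\kappa^{-1}\delta_{C_n}+\RR_{C_n}.
\]
The total mass at time $n$ is $m+n/\beta$, where $\beta=\kappa/(\kappa-1)$.

\begin{thm}[Mailler \& Marckert~\cite{MM}]\label{th:without}
Under hypotheses (a) and (b) of Theorem~\ref{th:main}, the $\kappa$-discrete MVPP satisfies
\[
\Theta_{a(\beta\log n),\,b(\beta\log n)}\big(\Nor(\MM_n)\big)\proba\nu .
\]
\end{thm}

The statement in~\cite{MM} has $n^{-1}\MM_n$ in place of $\Nor(\MM_n)$. The mass of $n^{-1}\MM_n$ tends
to $1/\beta$, so we have adjusted the normalisation.

\subsection{Plan of the paper}

Section~\ref{sec:lazy} introduces the martingale, and Section~\ref{sec:main} completes the proof of
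Theorem~\ref{th:main}. The only limit theorems used there are Lindeberg's central limit theorem and
Skorokhod's representation theorem. Sections~\ref{sec:as} and~\ref{sec:without} prove
Theorems~\ref{th:as} and~\ref{th:without}.

\section{The lazy companion chain}\label{sec:lazy}

We write $\mu\phi=\int\phi\,d\mu$ and $\RR\phi(x)=\RR_x\phi$. Thus $\mu\RR^s$ is the law of $W_s$ when
$W_0\sim\mu$. Set
\[
p_n=\frac1{m+n},\qquad \mu_n=\Nor(\MM_n)=p_n\MM_n .
\]
The definition of the urn becomes
\begin{equation}\label{eq:rec}
\mu_n=(1-p_n)\mu_{n-1}+p_n\RR_{C_n},\qquad\text{where $C_n$ has law $\mu_{n-1}$ given $\FF_{n-1}$.}
\end{equation}
Define the Markov kernels
\[
Q_j=(1-p_j)\,{\rm Id}+p_j\RR,\qquad Q_{k,n}=Q_{k+1}\cdots Q_n,\qquad Q_{n,n}={\rm Id}.
\]
They describe a lazy version of the companion chain, which takes a step at time $j$ with probability
$p_j$. Expanding the product gives
\begin{equation}\label{eq:lazy}
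Q_{k,n}=\sum_{s\geq0}\P(S_{k,n}=s)\,\RR^s,\qquad S_{k,n}=B_{k+1}+\dots+B_n,
\end{equation}
where the $B_j$ are independent Bernoulli variables with means $p_j$.

\begin{lem}\label{lem:mart}
Fix $n$ and a measurable $\phi:\PP\to[0,1]$. Then $X_j=\mu_jQ_{j,n}\phi$, $0\leq j\leq n$, is a
martingale, and $|X_j-X_{j-1}|\leq p_j$. Consequently, for $1\leq k\leq n$,
\begin{equation}\label{eq:L2}
\E\big[(\mu_n\phi-\mu_kQ_{k,n}\phi)^2\big]\leq\frac1k .
\end{equation}
\end{lem}

\begin{proof}
Put $\psi=Q_{j,n}\phi$. Then $X_j=\mu_j\psi$ and $X_{j-1}=\mu_{j-1}Q_j\psi$, so \eqref{eq:rec} gives
\[
X_j-X_{j-1}=p_j\big(\RR\psi(C_j)-\mu_{j-1}\RR\psi\big).
\]
The bracket is centred given $\FF_{j-1}$, because $C_j$ has conditional law $\mu_{j-1}$. It lies in
$[-1,1]$, because $0\leq\RR\psi\leq1$. Martingale increments are orthogonal, so
$\E[(X_n-X_k)^2]\leq\sum_{j>k}p_j^2\leq1/k$.
\end{proof}

The bound \eqref{eq:L2} is uniform in $\phi$, so the test function is allowed to depend on $n$.

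\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Fix a continuous $\phi:\PP\to[0,1]$, and set
\[
t_n=\floor{\log n},\qquad \phi_n(w)=\phi\Big(\frac{w-b(t_n)}{a(t_n)}\Big).
\]

\subsection{Preliminary lemma}

\begin{lem}\label{lem:mean}
For every fixed $k$ and every probability measure $\mu$ on $\PP$, we have $\mu Q_{k,n}\phi_n\to\nu\phi$
as $n\to\infty$.
\end{lem}

\begin{proof}
Start the companion chain from $\mu$. Let $x$ be a point at which (b) holds, and let $(s_n)$ be
deterministic integers with $(s_n-t_n)/\sqrt{t_n}\to x$. By \eqref{eq:affine},
\[
\frac{W_{s_n}-b(t_n)}{a(t_n)}
=\frac{W_{s_n}-b(s_n)}{a(s_n)}\,\frac{a(s_n)}{a(t_n)}+\frac{b(s_n)-b(t_n)}{a(t_n)} .
\]
By (a), the first fraction on the right converges in distribution to $\Gamma$. By (b), the other two
tend to $g(x)$ and $f(x)$. (It suffices to check this along subsequences on which $t_n$ is strictly
increasing, and there one takes $\varepsilon_{t_n}=s_n-t_n-x\sqrt{t_n}$.) Hence
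\begin{equation}\label{eq:det}
\mu\RR^{s_n}\phi_n\to\E\big[\phi(\Gamma g(x)+f(x))\big].
\end{equation}

The variable $S_{k,n}$ is a sum of independent Bernoulli variables, and its mean and variance are both
$t_n+O(1)$. By Lindeberg's theorem, $(S_{k,n}-t_n)/\sqrt{t_n}\dd\Lambda$. By Skorokhod's theorem, we may
realise these variables so that the convergence is almost sure. Then \eqref{eq:det} applies almost surely
with $s_n=S_{k,n}$ and $x=\Lambda$. By \eqref{eq:lazy} and dominated convergence,
\[
\mu Q_{k,n}\phi_n=\E\big[\mu\RR^{S_{k,n}}\phi_n\big]\to\E\big[\phi(\Gamma g(\Lambda)+f(\Lambda))\big]
=\nu\phi.\qedhere
\]
\end{proof}

\subsection{Conclusion, for any initial mass}

For $1\leq k\leq n$, the bound \eqref{eq:L2} applied to $\phi_n$ gives
\[
\E\,|\mu_n\phi_n-\nu\phi|\leq k^{-1/2}+\E\,|\mu_kQ_{k,n}\phi_n-\nu\phi| .
\]
Fix $k$ and apply Lemma~\ref{lem:mean} to each realisation of $\mu_k$. By dominated convergence, the last
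term tends to $0$ as $n\to\infty$. Since $k$ is arbitrary, $\mu_n\phi_n\to\nu\phi$ in $L^1$. As
$n^{-1}\MM_n=(1+m/n)\mu_n$, we obtain
\[
\int\phi\ d\,\Theta_{a(\log n),\,b(\log n)}\big(n^{-1}\MM_n\big)\proba\nu\phi .
\]
Every weak neighbourhood of $\nu$ contains one defined by finitely many continuous functions
$\phi:\PP\to[0,1]$. This proves Theorem~\ref{th:main}.\qed

\begin{rem}
It is even enough to assume (b) for the single sequence $\varepsilon_n=0$, so it does not matter whether
the null set in (b) depends on $(\varepsilon_n)$. Indeed, let
$s_n(x)=\floor{t_n+x\sqrt{t_n}}$ and $h_n(x)=\sqrt{t_n}\,\P(S_{k,n}=s_n(x))$. Then $h_n$ is a probability
density, and
\[
\mu Q_{k,n}\phi_n=\int h_n(x)\,\mu\RR^{s_n(x)}\phi_n\,dx .
\]
Put $Z_n=(S_{k,n}-t_n)/\sqrt{t_n}$ and $x_n=(s_n(x)-t_n)/\sqrt{t_n}$. Fourier inversion gives
\[
h_n(x)=\frac1{2\pi}\int_{|u|\leq\pi\sqrt{t_n}}e^{-iux_n}\,\E\big[e^{iuZ_n}\big]\,du .
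\]
For $|\theta|\leq\pi$ we have $|1-p+pe^{i\theta}|\leq e^{-2p(1-p)\theta^2/\pi^2}$, so the integrand is
bounded by $e^{-u^2/\pi^2}$ for large $n$. Thus $h_n$ tends to the Gaussian density pointwise, and in
$L^1$ by Scheff\'e's lemma. Lemma~\ref{lem:mean} now follows from \eqref{eq:det} with $s_n=s_n(x)$, which
only uses $\varepsilon_n=0$.
\end{rem}

\section{Proof of Theorem~\ref{th:as}}\label{sec:as}

\subsection{Preliminary lemmas}

Let $k_n=\lceil\log^2n\rceil$, so that $k_n^{1/4}\sim\sqrt{\log n}$. The mean and the variance of
$S_{k_n,n}$ are both $\log n+O(\log\log n)$.

\begin{lem}\label{lem:azuma}
For any sequence of measurable functions $\phi_n:\PP\to[0,1]$,
\[
\mu_n\phi_n-\mu_{k_n}Q_{k_n,n}\phi_n\as0.
\]
\end{lem}

\begin{proof}
By the Azuma--Hoeffding inequality, a martingale with $|X_j-X_{j-1}|\leq p_j$ satisfies
\[
\P(|X_n-X_k|>\varepsilon)\leq2\exp\Big(-\frac{\varepsilon^2}{2\sum_{j>k}p_j^2}\Big)
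\leq 2e^{-\varepsilon^2k/2}.
\]
For $k=k_n$ this is summable in $n$. Apply Lemma~\ref{lem:mart} and the Borel--Cantelli lemma.
\end{proof}

This inequality was applied to finite urns by Dasgupta~\cite{D}. The next lemma, a standard
almost-supermartingale argument, will show that little mass has travelled far by time $k_n$.

\begin{lem}\label{lem:far}
Let $\psi_k:\PP\to[0,1]$, $k\geq1$, be measurable functions decreasing pointwise to $0$. If
$\RR\psi_k\leq\psi_k+ck^{-1/4}$ for some constant $c$ and all $k$, then $\mu_k\psi_k\to0$ almost surely.
\end{lem}

\begin{proof}
We have $Q_j\psi_k\leq\psi_k+cp_jk^{-1/4}$ for all $j$ and $k$. For $k\geq2$, \eqref{eq:rec} gives
\[
\E[\mu_k\psi_k\mid\FF_{k-1}]=\mu_{k-1}Q_k\psi_k\leq\mu_{k-1}\psi_{k-1}+cp_kk^{-1/4}.
\]
So $\mu_k\psi_k+c\sum_{j>k}p_jj^{-1/4}$ is a non-negative supermartingale, and $\mu_k\psi_k$ converges
almost surely. The limit is $0$ by Fatou's lemma, since
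\[
\E[\mu_k\psi_k]=\mu_0Q_{0,k}\psi_k\leq\mu_0\psi_k+ck^{-1/4}\sum_{j=1}^kp_j\to0.\qedhere
\]
\end{proof}

\subsection{Random walk case}

Hypotheses (a) and (b) hold with $a(t)=\sqrt t$, $b(t)=vt$, $\gamma=\mathcal N(0,\Sigma^2)$, $f(x)=vx$
and $g=1$. Thus $\nu=\mathcal N(0,\Sigma^2+vv^T)$. Let $\phi:\R^d\to[0,1]$ be Lipschitz, and put
$\phi_n(w)=\phi((w-v\log n)/\sqrt{\log n})$. We have $(S_{k_n,n}-\log n)/\sqrt{\log n}\dd\Lambda$. Hence
the proof of Lemma~\ref{lem:mean}, with $t_n=\log n$ and $\mu=\delta_0$, gives
$Q_{k_n,n}\phi_n(0)\to\nu\phi$.

Let $\psi_k(x)=\min(1,|x|k^{-1/4})$. Lemma~\ref{lem:far} applies with $c=\E|\Delta|$. Since $Q_{k_n,n}$
commutes with translations and $\phi$ is bounded and Lipschitz, there is a constant $L$ such that
\[
|Q_{k_n,n}\phi_n(x)-Q_{k_n,n}\phi_n(0)|\leq L\,\psi_{k_n}(x)\qquad(x\in\R^d,\ n\geq2).
\]
Integrating against $\mu_{k_n}$ shows that $\mu_{k_n}Q_{k_n,n}\phi_n\as\nu\phi$. By
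Lemma~\ref{lem:azuma}, $\mu_n\phi_n\as\nu\phi$. Countably many such functions $\phi$ determine weak
convergence on $\R^d$, so (i) follows.\qed

\subsection{Positive recurrent case}

Fix a colour $o$ and let $\phi=\mathbf 1_{\{o\}}$. Let $\tau$ and $\tau^+$ be the first times $s\geq0$
and $s\geq1$, respectively, at which $W_s=o$. Put $\psi_k(x)=\P_x(\tau>k^{1/4})$, which decreases to $0$
by irreducibility and recurrence. The Markov property gives
\[
\RR\psi_k(x)=\P_x(\tau^+>1+k^{1/4}).
\]
This is at most $\psi_k(x)$ if $x\neq o$, and at most $k^{-1/4}\,\E_o[\tau^+]$ if $x=o$. So
Lemma~\ref{lem:far} applies, with $c=\E_o[\tau^+]<\infty$.

By the convergence theorem for Markov chains,
$\eta_k=\sup_{s\geq k^{1/4}}|\P_o(W_s=o)-\gamma\phi|$ tends to $0$. For $s\geq2k^{1/4}$, the strong Markov
property at $\tau$ gives $|\RR^s\phi(x)-\gamma\phi|\leq\eta_k+\psi_k(x)$. Therefore, by \eqref{eq:lazy},
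\[
|\mu_{k_n}Q_{k_n,n}\phi-\gamma\phi|
\leq\eta_{k_n}+\mu_{k_n}\psi_{k_n}+\P\big(S_{k_n,n}<2k_n^{1/4}\big)\as0,
\]
where the last term is handled by Chebyshev's inequality. By Lemma~\ref{lem:azuma},
$\mu_n\phi\as\gamma\phi$.

The variables $\phi(C_j)-\mu_{j-1}\phi$ are bounded martingale differences, so their averages tend to $0$
almost surely. Hence $n^{-1}\sum_{j\leq n}\phi(C_j)\as\gamma\phi$ as well. Both limits hold for each of
the countably many colours $o$, and Scheff\'e's lemma gives convergence in $\ell^1$.\qed

\section{Proof of Theorem~\ref{th:without} (without-replacement case)}\label{sec:without}

Now set $p_n=1/(m+n/\beta)$ and $\mu_n=p_n\MM_n$. For $n\geq1$ we have $p_n\leq1$, because
$m\geq1/\kappa$. The mass of $\MM_{n-1}$ is $1/p_n-1+1/\kappa$, so \eqref{eq:rec} is replaced by
\[
\mu_n=(1-p_n)\mu_{n-1}+p_n\RR_{C_n}+\frac{p_n}{\kappa}\,(\mu_{n-1}-\delta_{C_n}).
\]
Applied to a function with values in $[0,1]$, the new term is centred given $\FF_{n-1}$ and bounded by
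$p_n$. Define $Q_{k,n}$ and $S_{k,n}$ with the new $p_j$. Lemma~\ref{lem:mart} then holds with increments
bounded by $2p_j$, and with $4\beta^2/k$ in place of $1/k$. The mean and variance of $S_{k,n}$ are
$\beta\log n+O(1)$, so the argument of Section~\ref{sec:main} applies to $\mu_n$ with
$t_n=\floor{\beta\log n}$.\qed

\end{document}
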